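\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}

\begin{document}

\title[Robin harmonic measure over non-extension domains]{Robin harmonic measure over non-extension domains: absolute continuity and the exact connectivity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subseteq\R^n$ be a bounded domain with a measure $\sigma$ on its boundary, and let $\omega^X_a$ be the harmonic measure of the Robin problem
$$-\operatorname{div}(A\nabla u)=0\ \text{ in }\Omega,\qquad a^{-1}\partial_{\nu_A}u+u=f\ \text{ on }\partial\Omega,$$
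where $A$ is real, measurable and uniformly elliptic. David, Decio, Engelstein, Mayboroda and Michetti proved that $\omega^X_a$ is comparable to $\sigma$ at small scales when $\Omega$ has interior corkscrews and Harnack chains, and they left open whether the corkscrew condition can be weakened. We determine which geometric hypotheses are needed. For an Ahlfors regular boundary of dimension $n-1$, the density of $\omega^X_a$ satisfies a weak reverse H\"older inequality with no further hypothesis. For the same boundaries, the scale-invariant comparison with $\sigma$ holds if and only if $\omega^X_a$ is doubling at small scales, and if and only if $\Omega$ has interior corkscrews and supports a Poincar\'e inequality. For Ahlfors regular fractal boundaries, this geometric condition is equivalent to a scale-invariant lower bound for the density. For the more general boundary measures of David et al., a volume bound and a Poincar\'e inequality suffice, and corkscrews may be absent. The converse statements rest on replacing the $H^1$-extension property by an extension at the exponent $1$.
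\end{abstract}
\maketitle

\section{Introduction and statements of main results}\label{sec1}

\subsection{Partially absorbing membranes}

A molecule of oxygen that reaches the wall of an alveolus is reflected many times before it is absorbed. The macroscopic description of this process is a Robin boundary condition, and the distribution of the point of absorption is called the \emph{Robin harmonic measure}. The efficiency of the membrane depends on whether this measure reaches the whole surface, and on how evenly it does so \cite{BBC,DDEFMM}. Branched membranes have narrow passages and parts that touch each other. It is therefore natural to ask how much connectivity an even distribution requires.

\subsection{Rough domains and boundary measures}

Throughout, $n\geq2$, the set $\Omega\subseteq\R^n$ is bounded, open and connected, $\Gamma:=\partial\Omega$, and $R_0:=2\diam\Omega$. We write $\delta(X):=\operatorname{dist}(X,\Gamma)$ and $E(x,r):=E\cap B(x,r)$. The average of $u$ over $E$ is $(u)_E$, and
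$$e(u;x,r):=\Big(r^{2-n}\int_{\Omega(x,r)}|\nabla u|^2\,dy\Big)^{1/2}.$$
The domain has \emph{interior corkscrews} if each $\Omega(x,r)$ with $x\in\Gamma$ and $r\leq R_0$ contains a ball of radius $cr$.

Let $\sigma$ be a finite Borel measure on $\Gamma$. It is \emph{$d$-regular}, where $d<n$, if
$$M^{-1}r^d\leq\sigma(\Gamma(x,r))\leq Mr^d\qquad(x\in\Gamma,\ 0<r\leq R_0).$$
Since $\Omega$ is bounded, this forces $d\geq n-1$. More generally, $\sigma$ has \emph{mixed dimension} if its support is $\Gamma$, it is doubling, and for some $d\in(n-2,n]$
$$\sigma(\Gamma(x,\rho))\leq M(\rho/r)^d\,\sigma(\Gamma(x,r))\qquad(x\in\Gamma,\ 0<\rho\leq r\leq R_0).$$
We say that $\Omega$ satisfies (P) if there are constants $P,\lambda\geq1$ such that
\begin{equation}\tag{P}
|\Omega(x,r)|\geq r^n/P\qquad\text{and}\qquad\fint_{\Omega(x,r)}|u-(u)_{\Omega(x,r)}|\,dy\leq P\,e(u;x,\lambda r)
\end{equation}
for all $x\in\overline\Omega$, $0<r\leq R_0$ and $u\in\operatorname{Lip}(\overline\Omega)$. If $\sigma$ is $d$-regular, the volume bound in (P) is equivalent to the presence of interior corkscrews; see \eqref{layer}.

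\subsection{The Robin harmonic measure}

Let $A$ be a real measurable matrix, not necessarily symmetric, with $|A|\leq\Lambda$ and $A\xi\cdot\xi\geq\Lambda^{-1}|\xi|^2$. For $a>0$, let $U_f$ be the weak solution of
\begin{equation}\label{robin}
-\operatorname{div}(A\nabla U_f)=0\ \text{ in }\Omega,\qquad a^{-1}\partial_{\nu_A}U_f+U_f=f\ \text{ on }\Gamma,
\end{equation}
with the flux measured against $\sigma$ (see subsection \ref{subsec4.1}). The Robin harmonic measure $\omega^X_a=k^X_a\sigma$ is defined by $U_f(X)=\int f\,d\omega^X_a$.

Call $\Delta=\Gamma(x,r)$, with $x\in\Gamma$ and $r\leq R_0$, \emph{$a$-small} if $a\sigma(\Delta)\leq r^{n-2}$. We consider a two-sided bound, a lower bound and a doubling condition. Each is required to hold with one constant $K\geq1$, for all $a>0$ and all $a$-small $\Delta$:
\begin{align}
\esup_\Delta k^X_a&\leq K\einf_\Delta k^X_a&&\text{for all }X\in\Omega\setminus B(x,Kr);\tag{T}\\
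\fint_\Delta k^X_a\,d\sigma&\leq K\einf_\Delta k^X_a&&\text{for all }X\in\Omega;\tag{L}\\
\omega^X_a(\Gamma(x,r))&\leq K\,\omega^X_a(\Gamma(x,r/2))&&\text{for all }X\in\Omega.\tag{D}
\end{align}
Property (T) says that $\omega^X_a(E)/\omega^X_a(\Delta)$ is comparable to $\sigma(E)/\sigma(\Delta)$ for $E\subseteq\Delta$. If $\sigma$ is doubling, (L) implies (D).

David, Decio, Engelstein, Mayboroda and Michetti \cite{DDEMM} proved (T), and with it the mutual absolute continuity of $\omega^X_a$ and $\sigma$, for measures of mixed dimension on domains with interior corkscrews and Harnack chains. Such domains are uniform. They satisfy (P), and they are $H^1$-extension domains. Green function estimates followed in \cite{DDEFMM}, and variable Robin coefficients were treated in \cite{MP,WYY}, under the same kind of geometric assumptions. The authors of \cite{DDEMM} state that they do not know whether the corkscrew condition can be weakened. They point to the cusps of Bass, Burdzy and Chen \cite{BBC}, at which positive solutions can degenerate; see also \cite{BGN}.

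For the Dirichlet problem the corresponding questions have been answered. Aikawa and Hirata \cite{AH} and Azzam \cite{AZ} characterized doubling of harmonic measure by semi-uniformity. For $(n-1)$-regular boundaries with corkscrews, Azzam, Hofmann, Martell, Mourgoglou and Tolsa \cite{AHMMT} showed that a weak reverse H\"older inequality for the Poisson kernel is equivalent to uniform rectifiability together with a weak local John condition. We are not aware of any such characterization for \eqref{robin}.

Our starting point is the work of Silva-P\'erez and V\'elez-Santiago \cite{SV} on a planar ramified domain which has no $H^1$-extension operator. They extend functions in $W^{1,q}$ for $q<2$, return to the $L^2$-energy by H\"older's inequality, and use the resulting inequalities in a De Giorgi iteration over interior and boundary level sets. We follow this strategy with $q=1$, where the extension can be taken to be zero. This gives estimates \emph{before} any connectivity is known, which is what a converse theorem needs. No statement of \cite{SV} is used in the proofs.

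\subsection{Main results}

The first result holds in every domain whose boundary has finite area.

\begin{theorem}\label{T1}
Suppose that $\sigma=\mathcal H^{n-1}|_\Gamma$ is finite, and let $a>0$ and $X\in\Omega$.
\begin{enumerate}
\item[(a)] One has $k^X_a>0$ at $\sigma$-almost every point at which $\Omega$ has positive lower Lebesgue density.
\item[(b)] If $n\geq3$, then $k^X_a\leq C(n,\Lambda)\,(1+a\delta(X))\,\delta(X)^{1-n}$.
\end{enumerate}
\end{theorem}

For regular boundaries there are quantitative bounds of the type studied in \cite{AHMMT}. They need no rectifiability, no corkscrews and no quantitative connectivity. Let $\mathcal Nu(x):=\sup\{|u(Y)|:Y\in\Omega,\ |Y-x|<2\delta(Y)\}$, with $\sup\emptyset:=0$.

\begin{theorem}\label{T2}
Let $\sigma$ be $(n-1)$-regular. There are $C,\gamma$, depending only on $n,\Lambda,M$, such that for $x\in\Gamma$, $a,r>0$ and $X\in\Omega\setminus B(x,4r)$,
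\begin{equation}\label{RH}
\esup_{\Gamma(x,r)}k^X_a\leq C\Big(ar+\frac1{ar}\Big)^{\gamma}\fint_{\Gamma(x,2r)}k^X_a\,d\sigma.
\end{equation}
Moreover, $\|\mathcal NU_f\|_{L^p(\sigma)}\leq C(n,\Lambda,M,p)(1+aR_0)\|f\|_{L^p(\sigma)}$ for $1<p\leq\infty$ and $f\in L^2(\sigma)\cap L^p(\sigma)$.
\end{theorem}

The main result identifies (P) as the exact connectivity condition.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(a)] Let $\sigma$ have mixed dimension. If $\Omega$ satisfies {\rm(P)}, then {\rm(T)}, {\rm(L)} and {\rm(D)} hold for every matrix $A$.
\item[(b)] Let $\sigma$ be $(n-1)$-regular. If any one of {\rm(T)}, {\rm(L)}, {\rm(D)} holds for one matrix $A$, then $\Omega$ satisfies {\rm(P)}.
\item[(c)] Let $\sigma$ be $d$-regular, with $n-1<d<n$. If \eqref{robin} is well posed in the sense of \eqref{F}, and {\rm(L)} holds for one matrix $A$, then $\Omega$ satisfies {\rm(P)}.
\end{enumerate}
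The constants in the conclusions depend only on $n$, $\Lambda$, the constants of $\sigma$, and the constants in the assumed property {\rm(P)}, {\rm(T)}, {\rm(L)} or {\rm(D)}.
\end{theorem}

This answers the question of \cite{DDEMM}. For the measures considered there, the corkscrew condition can be weakened to a volume bound, and the appendix gives a domain without corkscrews to which part (a) applies. For regular surface measure it cannot be weakened, since it follows from (T). In that case the four properties (P), (T), (L), (D) are equivalent. In particular, doubling for the Laplacian implies the two-sided bound for every operator.

\begin{remark}
Part (a) adapts the method of Moser \cite{MO}, and the main work lies in parts (b) and (c). These parts recall the theorem of Grigor'yan \cite{GR} and Saloff-Coste \cite{SC}, which derives a Poincar\'e inequality from a parabolic Harnack inequality. Here the hypothesis concerns only a boundary measure, and (D) contains no pointwise information. We do not decide whether (T) or (D) alone implies (P) when $d>n-1$, and we prove no converse for measures that are not regular.
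\end{remark}

\subsection{Organization of the paper}

Section \ref{sec2} introduces the energy space and recalls known tools. Section \ref{sec3} derives the inequalities which replace the extension property. Section \ref{sec4} contains the estimates for solutions and the proofs of Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} is proved in section \ref{sec5}, and the appendix contains the example.

\section{Basic preliminaries}\label{sec2}

\subsection{Function spaces}

Following the approach of Maz'ya, Daners, and Arendt and Warma \cite{MAZ,DAN,AW}, let $\W$ be the closure of
$$\{(u|_\Omega,u|_\Gamma):u\in\operatorname{Lip}(\overline\Omega)\}\quad\text{in}\quad H^1(\Omega)\times L^2(\sigma).$$
All functions are real-valued. We view an element of $\W$ as one function on $\overline\Omega$, defined a.e.\ in $\Omega$ and $\sigma$-a.e.\ on $\Gamma$. Its interior values are not assumed to determine its boundary values. For the domains of \cite{DDEMM}, $\W$ is $H^1(\Omega)$ with the usual trace.

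The space $\W$ is stable under multiplication by Lipschitz functions. By weak compactness, it is also stable under composition with Lipschitz, piecewise $C^1$ functions. Integrals written without a measure are Lebesgue integrals, and are taken over $\Omega$ if no set is indicated.

\subsection{Known analytical results}

We use the interior H\"older estimate, local boundedness and the weak Harnack inequality \cite[Theorems 8.17, 8.18 and 8.22]{GT}, the Sobolev and Poincar\'e inequalities in $BV$ \cite{AFP}, and the following facts.

\begin{lemma}[see {\cite[Proposition 3.62]{AFP}}]\label{perimeter}
If $\mathcal H^{n-1}(\Gamma)<\infty$, then $1_\Omega\in BV(\R^n)$ and $|D1_\Omega|\leq\mathcal H^{n-1}|_\Gamma$.
\end{lemma}

\begin{lemma}[see \cite{MZ}]\label{MZ}
If a Borel measure $\mu$ satisfies $\mu(B(x,r))\leq r^{n-1}$ for all balls, then $\int|\varphi|\,d\mu\leq C(n)\int_{\R^n}|\nabla\varphi|$ for every compactly supported Lipschitz function $\varphi$.
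\end{lemma}

We also need De Giorgi's iteration, with polynomial dependence on the constant.

\begin{lemma}\label{DG}
Let $\nu$ be a finite measure, $v$ a bounded measurable function, $s>2$, $S\geq1$ and $b\geq0$. Put $v_t:=(v-t)^+$, and assume that
$$\Big(\int_{B(x,\rho)}v_t^s\,d\nu\Big)^{2/s}\leq\frac{Sr^2}{(\rho'-\rho)^2}\int_{B(x,\rho')}(v_t^2+bv_t)\,d\nu$$
for all $t\geq0$ and $r\leq\rho<\rho'\leq2r$. Then $v\leq C\big(b+S^\gamma\int_{B(x,2r)}v^+d\nu\big)$ holds $\nu$-a.e.\ on $B(x,r)$, where $C$ and $\gamma$ depend only on $s$.
\end{lemma}

\begin{proof}
Let $\alpha:=1-2/s$, $H:=Sr^2/(\rho'-\rho)^2$ and $t>b$. Set $\rho_j:=\rho+2^{-j}(\rho'-\rho)$, $t_j:=(1-2^{-j})t$ and $y_j:=t^{-2}\int_{B(x,\rho_j)}v_{t_j}^2d\nu$. On $\{v>t_{j+1}\}$ we have $v_{t_j}>2^{-j-1}t$. The inequalities of H\"older and Chebyshev therefore give $y_{j+1}\leq48H\,32^jy_j^{1+\alpha}$, so $y_j\to0$ if $y_0\leq cH^{-1/\alpha}$. Writing $m(\rho)$ for the essential supremum of $v^+$ on $B(x,\rho)$, we obtain
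$$m(\rho)\leq b+C\Big(H^{1/\alpha}\int_{B(x,\rho')}(v^+)^2d\nu\Big)^{1/2}\leq b+\frac{m(\rho')}2+CH^{1/\alpha}\int_{B(x,2r)}v^+d\nu.$$
The usual iteration over the radii \cite[Lemma 6.1]{GIU} removes the term $m(\rho')/2$.
\end{proof}

\section{Rough domains: extension by zero and inequalities}\label{sec3}

\subsection{Extension at the exponent one}

Suppose that $\sigma$ is comparable to $\mathcal H^{n-1}|_\Gamma$, as is the case when it is $(n-1)$-regular. Lemma \ref{perimeter} and the product rule give, for Lipschitz $u$,
\begin{equation}\label{BV}
|D(u1_\Omega)|\leq|\nabla u|1_\Omega\,dy+C|u|\,\sigma.
\end{equation}
The Sobolev inequality in $BV$ now yields Maz'ya's inequality
\begin{equation}\label{mazya}
\|u\|_{L^{n/(n-1)}(\Omega)}\leq C\Big(\int|\nabla u|+\int|u|\,d\sigma\Big)\qquad(u\in\W).
\end{equation}
Applied to $u^2$, with $u$ Lipschitz, it implies
\begin{equation}\label{F}
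\|u\|_{L^2(\Omega)}\leq C_\Omega\big(\|\nabla u\|_{L^2(\Omega)}+\|u\|_{L^2(\sigma)}\big)\qquad(u\in\W).
\end{equation}

In the rest of this section $\sigma$ is $d$-regular. We put
$$\theta:=d-n+2\geq1,\qquad B_X:=B(X,\delta(X)/4).$$
Covering $\Gamma(x,2r)$ by $C\eta^{-d}$ balls of radius $\eta r$ shows that
\begin{equation}\label{layer}
|\{Y\in B(x,r):\delta(Y)<\eta r\}|\leq C\eta^{n-d}r^n\qquad(x\in\Gamma,\ 0<\eta<1).
\end{equation}
For $0\leq\alpha<n$, $\kappa\geq1$ and $y\in\R^n$, comparison with $|Y-y|^{-\alpha}$ gives
\begin{equation}\label{fubini}
\int_{\{Y\in\Omega\,:\,|Y-y|<\kappa\delta(Y),\ \delta(Y)<r\}}\delta(Y)^{-\alpha}\,dY\leq C(n,\alpha,\kappa)\,r^{n-\alpha}.
\end{equation}

\begin{lemma}\label{local-BV}
Let $X\in\Omega$, $\delta=\delta(X)$ and $B=B(X,3\delta)$. If $w\in BV(B)$ is nonnegative, bounded and upper semicontinuous, then
$$(w)_B\leq C\delta^{1-n}|Dw|(B)+C\delta^{-d}\int_Bw\,d\sigma.$$
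\end{lemma}

\begin{proof}
Since $d\geq n-1$, Lemma \ref{MZ} applies to $\mu:=c\,\delta^{n-1-d}\sigma|_B$. Let $\chi$ be a cut-off for $B(X,2\delta)$ with compact support in $B$, and put $w_\varepsilon(y):=(w)_{B(y,\varepsilon)}$. Then $\limsup_{\varepsilon\to0}w_\varepsilon\leq w$ everywhere in $B$. Apply Lemma \ref{MZ} to $\chi(w_\varepsilon-(w)_B)$. By Fatou's lemma and the Poincar\'e inequality,
$$\int_{B(X,2\delta)}((w)_B-w)^+d\mu\leq C|Dw|(B).$$
The claim follows, because $\mu(B(X,2\delta))\geq c\delta^{n-1}$.
\end{proof}

\subsection{A local Friedrichs inequality}

We say that (W) holds if there are $C$ and $\kappa\geq3$ such that, for all $X\in\Omega$ and $u\in\W$,
\begin{equation}\tag{W}
\fint_{B_X}|u|\leq C\,e(u;X,\kappa\delta(X))+C\,\delta(X)^{-d}\int_{\Gamma(X,\kappa\delta(X))}|u|\,d\sigma.
\end{equation}
By density, it suffices to verify this for Lipschitz functions.

\begin{prop}\label{W}
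\begin{enumerate}
\item[(a)] If $d=n-1$, then {\rm(W)} holds with $\kappa=3$ and $C=C(n,M)$.
\item[(b)] If {\rm(W)} holds and $2<s<2n/d$, then for $x\in\Gamma$, $r>0$ and $u\in\W$,
\begin{equation}\label{sobolev}
\Big(r^{-n}\int_{\Omega(x,r)}|u|^s\Big)^{2/s}\leq C\Big(r^{2-n}\int|\nabla u|^2+r^{-d}\int u^2d\sigma\Big).
\end{equation}
In particular, \eqref{F} holds.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), apply Lemma \ref{local-BV} to $w=|u|1_{\overline\Omega}$, and use \eqref{BV} and H\"older's inequality.

For (b), let $\rho=2^{-j}r$ with $j\geq0$. Choose a maximal $\rho/8$-separated subset $\{X_i\}$ of the layer $\{Y\in\Omega(x,r):\rho/2\leq\delta(Y)<\rho\}$. The balls $B_{X_i}$ cover the layer, and the balls $B(X_i,\kappa\rho)$ have bounded overlap. The Sobolev--Poincar\'e inequality on $B_{X_i}$ and (W) give
$$\int_{B_{X_i}}|u|^s\leq C\rho^n\Big(\rho^{2-n}\int_{\Omega(X_i,\kappa\rho)}|\nabla u|^2+\rho^{-d}\int_{\Gamma(X_i,\kappa\rho)}u^2d\sigma\Big)^{s/2}.$$
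Let $I$ be the bracket on the right of \eqref{sobolev}. Since $s/2\geq1$ and $d\geq n-2$, the sum over $i$ is at most $Cr^n2^{-j(n-ds/2)}I^{s/2}$. Now sum over $j$.
\end{proof}

\section{The elliptic problem}\label{sec4}

\subsection{Existence of weak solutions}\label{subsec4.1}

We assume \eqref{F}. Its constant enters none of our estimates. The form
$$\E_a(u,\varphi):=\int A\nabla u\cdot\nabla\varphi+a\int u\varphi\,d\sigma$$
is then coercive on $\W$. For $f\in L^2(\sigma)$ and $X\in\Omega$, we define $U_f\in\W$ and the averaged Green function $g=g^X_a\in\W$ by
$$\E_a(U_f,\varphi)=a\int f\varphi\,d\sigma,\qquad\E_a(\varphi,g)=\fint_{B_X}\varphi\qquad(\varphi\in\W).$$
Testing with negative parts shows that $g\geq0$, and that $U_f\geq0$ when $f\geq0$. Moreover, $U_1=1$, $\int U_f\,d\sigma=\int f\,d\sigma$ and $a\int g\,d\sigma=1$. In particular, $f\mapsto U_f|_\Gamma$ is a contraction on each $L^p(\sigma)$.

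By interior regularity, $f\mapsto U_f(X)$ is bounded on $L^2(\sigma)$, and this defines $k^X_a$. Since $(U_f)_{B_X}=a\int fg\,d\sigma$, the interior Harnack inequality gives
\begin{equation}\label{kg}
C^{-1}ag^X_a\leq k^X_a\leq Cag^X_a\quad\sigma\text{-a.e.},\qquad C=C(n,\Lambda).
\end{equation}
Thus (T), (L) and (D) may be read with $g^X_a$ in place of $k^X_a$.

\subsection{Global estimates}

Let $\chi$ be Lipschitz, $t\geq0$ and $h=(g-t)^+$. Testing with $\chi^2h$ gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\int|\nabla(\chi h)|^2+a\int(\chi h)^2d\sigma\leq C\int h^2|\nabla\chi|^2+C\fint_{B_X}\chi^2h.
\end{equation}
Next, let $v$ be either $g$ or $U_f$ with $f\geq0$, and let $\Phi$ be the positive functional on the right of its equation. Testing with $\chi^2/(v+m)$, where $m>0$, gives
\begin{equation}\label{log}
\int\chi^2|\nabla\log(v+m)|^2+\Phi\Big(\frac{\chi^2}{v+m}\Big)\leq C\int|\nabla\chi|^2+Ca\int\frac{\chi^2v}{v+m}\,d\sigma.
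\end{equation}

\begin{lemma}\label{green}
With constants depending only on $n$ and $\Lambda$, the function $g=g^X_a$ satisfies:
\begin{enumerate}
\item[(a)] $g\geq c\,\delta(X)^{2-n}$ on $B_X$, and $\sup_{B_Y}g\leq C\inf_{B_Y}g$ for all $Y\in\Omega$;
\item[(b)] $g\leq\sup_{B_X}g$ in $\Omega$ and $\sigma$-a.e.\ on $\Gamma$;
\item[(c)] for $R\geq\delta(X)$, the suprema of $g$ over $\Omega\setminus B(X,R)$ and over $\Omega(X,2R)\setminus B(X,R)$ coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\delta=\delta(X)$. In \eqref{log}, take a cut-off for $B_X$ supported in $2B_X$, and let $m\to0$. This gives $\fint_{B_X}1/g\leq C\delta^{n-2}$.

Suppose that $2B_Y$ meets $B_X$. Then $\delta(Y)$ is comparable to $\delta$, and the weak Harnack inequality gives $g\geq c\delta^{2-n}$ on $B_Y$. This bound absorbs the last term of the inhomogeneous Harnack inequality $\sup_{B_Y}g\leq C\inf_{B_Y}g+C\delta^{2-n}$. If $2B_Y$ does not meet $B_X$, that term is absent. This proves (a).

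For (b), use \eqref{cacc} with $\chi=1$ and $t=\sup_{B_X}g$. For (c), take $\chi(y)=\min\{1,(|y-X|/R-1)^+\}$, and let $t$ be the supremum of $g$ over the annulus. In both cases the right side of \eqref{cacc} vanishes, so $\chi h=0$ by \eqref{F}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

(a) Let $Z:=\{y\in\Gamma:g(y)=0\}$. By Lemma \ref{green}(a) and connectedness, $g>0$ in $\Omega$. By \eqref{log} with $\chi=1$, we have $\nabla\log g\in L^2(\Omega)$. The functions $\varphi_m:=m/(g+m)$ satisfy $|\nabla\varphi_m|\leq\varphi_m|\nabla\log g|$. Hence they converge in $\W$ to the pair $(0,1_Z)$ as $m\to0$.

It remains to show that this is impossible at points of positive density. This is a case of the uniqueness of approximative traces studied by Sauter \cite{SAU}, and we include a short argument. Choose Lipschitz functions $u_j\geq0$ converging to $(0,1_Z)$ in $\W$. By \eqref{BV}, the sequence $w_j:=u_j1_\Omega$ is Cauchy in $BV(\R^n)$. Its $L^1$-limit is zero, so $|Dw_j|(\R^n)\to0$.

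By the density theorem for Hausdorff measure, the sets
$$\Gamma_i:=\{y\in\Gamma:\sigma(\Gamma(y,r))\leq ir^{n-1}\text{ for all }r>0\}$$
exhaust $\Gamma$ up to a null set. Let $\Theta$ be the lower density of $\Omega$. Apply Lemma \ref{MZ} to a multiple of $\sigma|_{\Gamma_i}$ and to the function $y\mapsto(w_j)_{B(y,\varepsilon)}$. Fatou's lemma gives
$$\int_{\Gamma_i}\Theta u_j\,d\sigma\leq Ci\,|Dw_j|(\R^n).$$
Letting $j\to\infty$, we find that $\Theta=0$ $\sigma$-a.e.\ on $Z$.

(b) Put $\delta=\delta(X)$, $m:=\inf_{B_X}g$ and $v:=\min\{g/m,1\}$. From $\E_a(v,g)=1$ we get
$$\int|\nabla v|^2+a\int v^2d\sigma\leq C/m.$$
Let $s:=2(n-1)/(n-2)$ and $J:=\|v\|_{L^{2n/(n-2)}(\Omega)}$, so that $J\geq c\delta^{(n-2)/2}$. Inequality \eqref{mazya} for $v^s$ and H\"older's inequality give $J^s\leq CJ^{s-1}\|\nabla v\|_2+C\int v^2d\sigma$. Thus either $\|\nabla v\|_2^2\geq c\delta^{n-2}$ or $\int v^2d\sigma\geq c\delta^{n-1}$. It follows that $am\leq C(a\delta^{2-n}+\delta^{1-n})$. Lemma \ref{green} and \eqref{kg} finish the proof. \hfill$\square$

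\subsection{Local estimates}

In this subsection $\sigma$ is $d$-regular and (W) holds. Constants may depend on those in (W).

\begin{lemma}\label{key}
Let $v$ be either $g^X_a$ or $U_f$ with $f\geq0$. Let $Y\in\Omega$ and $\delta=\delta(Y)$. Then
\begin{equation}\label{key-upper}
v(Y)\leq C(1+a\delta^\theta)\,\delta^{-d}\int_{\Gamma(Y,2\kappa\delta)}v\,d\sigma.
\end{equation}
If $a\delta^\theta\leq1$, then also $v(Y)\geq c\einf_{\Gamma(Y,\kappa\delta)}v$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off for $B(Y,\kappa\delta)$ supported in $B(Y,2\kappa\delta)$. Take any
$$m>(1+a\delta^\theta)\delta^{-d}\int_{\Gamma(Y,2\kappa\delta)}v\,d\sigma,$$
and put $w:=\log(1+v/m)$. The right side of \eqref{log} is at most $C\delta^{n-2}$, so $e(w;Y,\kappa\delta)\leq C$. Since $w\leq v/m$, inequality (W) gives $(w)_{B_Y}\leq C$. Hence $\inf_{B_Y}v\leq Cm$, and the Harnack inequality on $B_Y$ gives \eqref{key-upper}.

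For the lower bound, let $m>0$ be the essential infimum, and put $w:=\log^+(m/(v+\varepsilon))$. This function vanishes on $\Gamma(Y,\kappa\delta)$, and $e(w;Y,\kappa\delta)\leq C$ by \eqref{log}. By (W) we get $\sup_{B_Y}v+\varepsilon\geq cm$. Let $\varepsilon\to0$ and use the Harnack inequality again.
\end{proof}

Since $a\int g\,d\sigma=1$, Lemmas \ref{green} and \ref{key} imply
\begin{equation}\label{gsup}
g^X_a\leq C\big(\delta(X)^{2-n}+a^{-1}\delta(X)^{-d}\big).
\end{equation}

\begin{prop}\label{weakRH}
Let $x\in\Gamma$, $r>0$, $X\in\Omega\setminus B(x,4r)$ and $\beta:=ar^\theta+(ar^\theta)^{-1}$. Then
$$g^X_a\leq C\beta^\gamma r^{-d}\int_{\Gamma(x,2r)}g^X_a\,d\sigma\qquad\text{in }\Omega(x,r)\text{ and }\sigma\text{-a.e.\ on }\Gamma(x,r).$$
\end{prop}

\begin{proof}
Since $\delta(X)\leq|X-x|$, the ball $B_X$ does not meet $B(x,2r)$. Put $\rho:=r/(7\kappa)$, and let $z\in\Gamma(x,r+\rho)$. By \eqref{sobolev} and \eqref{cacc}, Lemma \ref{DG} applies to $g$ on $B(z,2\rho)$, with $\nu=\rho^{-n}dy|_\Omega$, $S=C\beta$ and $b=0$. Combining it with \eqref{key-upper}, Fubini's theorem and \eqref{fubini}, we obtain
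$$\sup_{\Omega(z,\rho)}g\leq C\beta^\gamma\rho^{-n}\int_{\Omega(z,2\rho)}g\leq C\beta^{\gamma+1}r^{-d}\int_{\Gamma(x,2r)}g\,d\sigma.$$
Inequality \eqref{cacc} with $t=\sup_{\Omega(z,\rho)}g$ extends this bound to $\sigma$-almost all of $\Gamma(z,\rho/2)$.

This treats all points of $\overline\Omega(x,r)$ with $\delta<\rho$. From any other point, move along the segment towards $x$ until $\delta=\rho/2$, and apply Lemma \ref{green}(a) a bounded number of times.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Here $\theta=1$, and (W) holds by Proposition \ref{W}(a). Inequality \eqref{RH} follows from Proposition \ref{weakRH} and \eqref{kg}. Since $|U_f|\leq U_{|f|}$, estimate \eqref{key-upper} bounds $\mathcal NU_f$ by $C(1+aR_0)$ times the Hardy--Littlewood maximal function of $U_{|f|}$ on $(\Gamma,\sigma)$. As $\|U_{|f|}\|_{L^p(\sigma)}\leq\|f\|_{L^p(\sigma)}$, the maximal theorem completes the proof. \hfill$\square$

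\section{The connectivity condition}\label{sec5}

\subsection{Proof of Theorem \ref{T3}(a)}

Fix $x\in\Gamma$ and $r\leq R_0$. Put $\theta:=d-n+2>0$ and
$$\nu:=r^{-n}dy|_\Omega+\sigma/\sigma(\Gamma(x,r)).$$
If $|y-x|$ and $\rho$ are at most a fixed multiple of $r$, then $\nu(B(y,\rho))\leq C(\rho/r)^d$.

\smallskip\noindent$\bullet$ \emph{Step 1: a Sobolev inequality for $\nu$.} Put $e_j(y):=e(u;y,2^{2-j}\lambda r)$. For Lipschitz $u$ and $y\in\overline\Omega(x,3r)$, telescoping (P) over concentric balls, as in \cite{HK}, gives
\begin{equation}\label{chain}
|u(y)-(u)_{\Omega(x,r)}|\leq C\sum_{j\geq0}e_j(y).
\end{equation}
Fubini's theorem and the trivial bound $e_j(y)\leq C2^{j(n-2)/2}e(u;x,7\lambda r)$ show that, for $p\geq2$,
\begin{equation}\label{ej}
\int_{B(x,3r)}e_j^p\,d\nu\leq C2^{-j(d-(n-2)p/2)}e(u;x,7\lambda r)^p.
\end{equation}
Fix $s>2$ with $(n-2)s<2d$. The series in \eqref{chain} then converges in $L^s(B(x,3r),\nu)$, so \eqref{chain} extends to $u\in\W$, for $\nu$-almost every $y$. Taking $r=R_0$ proves \eqref{F}. If $u$ vanishes outside $B(x,3r)$, we obtain
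\begin{equation}\label{nu-sob}
\|u\|^2_{L^s(\nu)}\leq Cr^{2-n}\int|\nabla u|^2+C\int u^2d\nu.
\end{equation}

\noindent$\bullet$ \emph{Step 2: a lower bound.} Let $\Gamma(x,r)$ be $a$-small, and let $X\in\Omega$ and $m>0$. Put
$$G:=g^X_a+m,\qquad w:=\log G,\qquad w_*:=(w)_{\Omega(x,r)}.$$
For $y\in B(x,3r)$ and $\rho\leq7\lambda r$ we have $a\sigma(\Gamma(y,2\rho))\leq C\rho^{n-2}$. By \eqref{log},
\begin{equation}\label{bmo}
e(w;y,\rho)\leq C.
\end{equation}
Let $v:=w_*-w$ and $\varphi:=\chi^2(v-t)^+$, where $\chi$ is a cut-off supported in $B(x,2r)$. Testing the equation of $g$ with $\varphi/G$ gives
$$\int A\nabla\varphi\cdot\nabla v\leq a\int\varphi\,d\sigma\leq r^{n-2}\int\varphi\,d\nu.$$
Together with Young's inequality and \eqref{nu-sob}, this verifies the hypothesis of Lemma \ref{DG}, with $S=C$ and $b=1$. By \eqref{chain}, \eqref{ej} and \eqref{bmo}, we have $\int_{B(x,2r)}|v|\,d\nu\leq C$. Hence $G\geq c\exp w_*$ holds $\nu$-a.e.\ on $B(x,r)$.

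\smallskip\noindent$\bullet$ \emph{Step 3: an integral upper bound.} Take $u=w$ in \eqref{chain}. Each $e_j$ is bounded by \eqref{bmo}. By \eqref{ej}, the subset of $B(x,3r)$ on which $\sum_{j\geq J}e_j>1$ has $\nu$-measure at most $C2^{-J\theta}$. Outside this set, $|w-w_*|\leq C(J+1)$. Therefore
$$\int_{B(x,3r)}G^{p_0}d\nu\leq C\exp(p_0w_*),\qquad p_0=(2/s)^k,$$
for a sufficiently large fixed integer $k$.

For $0<p<1$ and a cut-off $\chi$ supported in $B(x,3r)$, test with $\chi^2G^{p-1}$ and use \eqref{nu-sob}. This gives
$$\|\chi G^{p/2}\|^2_{L^s(\nu)}\leq C_p(1+r^2\|\nabla\chi\|_\infty^2)\int_{\operatorname{supp}\chi}G^p\,d\nu.$$
Apply this with $p=(2/s)^k,\dots,2/s$ and with radii decreasing from $3r$ to $2r$. We obtain $\int_{B(x,2r)}G\,d\nu\leq C\exp w_*$.

Combining this with Step 2 and letting $m\to0$, we conclude that
$$\int_{B(x,2r)}g^X_a\,d\nu\leq C\einf_{\Gamma(x,r)}g^X_a.$$
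This proves (L), and hence (D). If $X\notin B(x,4r)$, then \eqref{cacc}, \eqref{nu-sob} and Lemma \ref{DG} with $b=0$ bound $\esup_{\Gamma(x,r)}g^X_a$ by a multiple of the left side. This proves (T). \hfill$\square$

\subsection{Linked points}

In this subsection and the next, $\sigma$ is $d$-regular and (W) holds. The letter $N'$ denotes a constant which depends on a parameter $N\geq1$ and on the standing constants.

\begin{definition}
A point $X\in\Omega$ is \textbf{$N$-linked} to $Y\in\Omega$ if
\begin{equation}\label{position}
|X-Y|\leq N\delta(X),\qquad\delta(Y)\geq\delta(X)/N,
\end{equation}
and, for all $u\in\W$,
$$|(u)_{B_X}-(u)_{B_Y}|^2\leq N\delta(X)^{2-n}\int_{\Omega(X,N\delta(X))}|\nabla u|^2.$$
\end{definition}

Up to a controlled change of $N$, this relation is symmetric and transitive. It involves neither $A$ nor $a$, and it will take the place of Harnack chains. To detect it with the Green function, we first prove a decay estimate.

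\begin{lemma}\label{decay}
Let $\delta=\delta(X)$, $1/N\leq a\delta^\theta\leq N$ and $t>0$. There is $L$, depending on $N$ and $t$, such that $g^X_a\leq t\delta^{2-n}$ in $\Omega\setminus B(X,L\delta)$.
\end{lemma}

\begin{proof}
Let $\omega$ be the probability measure $ag\sigma$. If $|Y-X|\geq8\delta$ and $\delta(Y)\leq|Y-X|/(4\kappa)$, then
\begin{equation}\label{mass}
g(Y)\leq C_N\,\delta^{2-n}\,\omega\big(\Gamma(Y,|Y-X|/2)\big).
\end{equation}
For $\delta(Y)\geq\delta$, this follows from \eqref{key-upper}. For $\delta(Y)<\delta$, it follows from Proposition \ref{weakRH}, with $r=\delta$ and with $x$ a boundary point nearest to $Y$.

By regularity there is $C_0\geq2$ such that the annulus $\mathcal A_R:=\{R\leq|y-X|\leq C_0R\}$ meets $\Gamma$ whenever $8\delta\leq R\leq\diam\Omega/C_0$.

Suppose that $g>t\delta^{2-n}$ somewhere in $\Omega\setminus B(X,L\delta)$, and let $8\delta\leq R\leq L\delta/C_0$. By Lemma \ref{green}(c), the same inequality holds at some point of $\mathcal A_R\cap\Omega$. Join that point to $\Gamma$ by a curve in $\mathcal A_R$ of length at most $CR$. Stop at the first point $Y$ with $\delta(Y)\leq R/(4\kappa)$. Lemma \ref{green}(a) gives $g(Y)\geq ct\delta^{2-n}$, so \eqref{mass} yields
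$$\omega(\{R/2\leq|y-X|\leq2C_0R\})\geq c_Nt.$$
At least $c\log L-C$ of these annuli can be chosen pairwise disjoint. Since $\omega$ has mass one, this bounds $L$.
\end{proof}

\begin{lemma}\label{link}
Assume \eqref{position}, and let $\delta=\delta(X)$ and $1/N\leq a\delta^\theta\leq N$.
\begin{enumerate}
\item[(a)] If $g^X_a(Y)\geq\delta^{2-n}/N$, then $X$ is $N'$-linked to $Y$.
\item[(b)] If $X$ is $N$-linked to $Y$, then $g^X_a(Y)\geq\delta^{2-n}/N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $N$.

(a) Put $t:=\frac12\inf_{B_Y}g$ and $h:=(g-t)^+$. Then $h\geq t\geq c\delta^{2-n}$ on $B_Y$. By \eqref{gsup} and Lemma \ref{decay}, we have $h\leq C\delta^{2-n}$, and $h=0$ in $\Omega\setminus B(X,L\delta)$. Let $u$ be Lipschitz, and use \eqref{cacc} with $\chi:=u-(u)_{B_X}$. With the Poincar\'e inequality on $B_X$, it gives
$$\int|\nabla(\chi h)|^2+a\int(\chi h)^2d\sigma\leq C\delta^{4-2n}\int_{\Omega(X,L\delta)}|\nabla u|^2.$$
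Now apply (W) at $Y$ to $\chi h$. Since $\delta^{-d}\leq Na\delta^{2-n}$, we obtain
$$\Big(t\fint_{B_Y}|u-(u)_{B_X}|\Big)^2\leq C\delta^{2-n}\delta^{4-2n}\int_{\Omega(X,L\delta)}|\nabla u|^2.$$
Dividing by $t^2$ proves (a).

(b) Apply the definition to $u=\log(g+m)$. By \eqref{log}, we have $|(u)_{B_X}-(u)_{B_Y}|\leq C$. Let $m\to0$ and use Lemma \ref{green}(a).
\end{proof}

The next lemma produces interior points from boundary information.

\begin{lemma}\label{select}
Let $y\in\Gamma$, $|X-y|\geq4\rho$ and $a\rho^\theta\geq1/N$. Suppose that
$$\sup_{\Omega(y,2\rho)}g^X_a\leq S\leq N\fint_{\Gamma(y,\rho)}g^X_a\,d\sigma.$$
Then some $Y\in\Omega(y,2\rho)$ satisfies $\delta(Y)\geq\rho/N'$ and $g^X_a(Y)\geq S/N'$.
\end{lemma}

\begin{proof}
By Jensen's inequality and \eqref{cacc} with $t=0$,
$$c_NS^2\rho^{n-2}\leq a\int_{\Gamma(y,\rho)}g^2d\sigma\leq C\rho^{-2}\int_{\Omega(y,2\rho)}g^2.$$
By \eqref{layer}, the region $\{\delta<\eta\rho\}$ contributes at most $C\eta^{n-d}S^2\rho^n$ to the last integral. If $\eta=\eta(N)$ is small, the remaining region therefore contributes at least $c_NS^2\rho^n$, and it contains the required point.
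\end{proof}

\subsection{From harmonic measure to the Poincar\'e inequality}

\begin{prop}\label{converse}
Let $\sigma$ be $d$-regular, and assume {\rm(W)}. If {\rm(D)} or {\rm(T)} holds, then $\Omega$ satisfies {\rm(P)}.
\end{prop}

\begin{proof}
The plan is to approach every boundary point by a chain of interior balls, as in the study of semi-uniform domains \cite{AH,AZ}. Consecutive balls will be linked, and we use a different Robin parameter at each scale.

Put $a(r):=M^{-1}r^{-\theta}$. If $a\leq a(r)$, the hypothesis applies to every surface ball of radius at most $r$; for radii above $R_0$ it holds trivially.

\smallskip\noindent$\bullet$ \emph{Step 1: corkscrews.} We claim that there is $N_0\geq8$ with the following property. If $y\in\Gamma$, $|X-y|\geq N_0\rho$ and $a=a(4\rho)$, then some $Y\in\Omega(y,2\rho)$ satisfies
\begin{equation}\label{good}
\delta(Y)\geq2\rho/N_0,\qquad g^X_a(Y)\geq N_0^{-1}\sup_{\Omega(y,2\rho)}g^X_a.
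\end{equation}
Indeed, suppose that $|X-y|\geq8K\rho$. Proposition \ref{weakRH}, followed by (D) or (T), gives
$$\sup_{\Omega(y,2\rho)}g\leq C\fint_{\Gamma(y,4\rho)}g\,d\sigma\leq C\fint_{\Gamma(y,\rho)}g\,d\sigma,$$
and Lemma \ref{select} applies. A pole $X$ as in the claim exists whenever $\rho<\diam\Omega/(2N_0)$. Hence $\Omega$ has interior corkscrews. It follows that each $\Omega(Z,r)$, with $Z\in\overline\Omega$ and $r\leq R_0$, contains a ball of radius $cr$. This is the volume bound in (P).

\smallskip\noindent$\bullet$ \emph{Step 2: approaching a boundary point.} Let $N\geq2$, $y\in\Gamma$, $\delta=\delta(X)$ and $|X-y|\leq N\delta$. We claim that $X$ is $N'$-linked to some point of $\Omega(y,\delta/N)$. In this step $c$ and $C$ may depend on $N$.

\emph{Assume} (D). Put $r:=(N+2\kappa)\delta$, $a:=a(r)$ and $\rho:=\delta/(2N)$. By Lemma \ref{green}(a) and \eqref{key-upper} at $X$, we have $\int_{\Gamma(y,r)}g\,d\sigma\geq c\delta^{d+2-n}$. A bounded number of applications of (D) gives $\fint_{\Gamma(y,\rho)}g\,d\sigma\geq c\delta^{2-n}$. In view of \eqref{gsup}, Lemma \ref{select} applies with $S=C\delta^{2-n}$. Lemma \ref{link}(a) then proves the claim.

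\emph{Assume} (T), and put $L:=15\kappa K+4$. We first show that, for $Z\in\overline\Omega$ and any pole $V\in\Omega$,
\begin{equation}\label{harnack}
\sup_{\Omega(Z,\rho)}g^V_a\leq C\inf_{\Omega(Z,\rho)}g^V_a\qquad\text{if }a\leq a(L\rho)\text{ and }|V-Z|\geq L\rho.
\end{equation}
If $\delta(Z)\geq4\rho$, this follows from Lemma \ref{green}(a). Otherwise, let $z\in\Gamma$ be nearest to $Z$. For every $Y\in\Omega(Z,\rho)$, the set $\Gamma(Y,2\kappa\delta(Y))$ lies in $\Gamma(z,15\kappa\rho)$. By (T), the function $g^V_a$ is comparable to a constant there. The two bounds of Lemma \ref{key} then give \eqref{harnack}.

Now put $r:=2N\delta$, $a:=a(Lr)$ and $\rho:=\delta/(8L)$. The inequality in \eqref{harnack} holds with $V=X$ for \emph{every} $Z\in\Omega$, since $B(Z,\rho)\subseteq B_X$ when $|Z-X|<L\rho$. Any path in $\Omega(y,3Lr)$ is covered by a bounded number of balls of radius $\rho$ centered on it. Consequently,
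\begin{equation}\label{path}
g^X_a\geq c\delta^{2-n}\ \text{ on }\Omega(Z,\rho)\qquad\text{if a path in }\Omega(y,3Lr)\text{ joins }X\text{ to }Z.
\end{equation}
By Step 1, choose $Y\in\Omega(y,\delta/N)$ with $\delta(Y)\geq c\delta$. If $\Omega\subseteq B(y,3Lr)$, then \eqref{path} with $Z=Y$ and Lemma \ref{link}(a) prove the claim.

Otherwise, since $\Omega$ is connected, \eqref{path} applies to some $Z$ with $|Z-y|=2Lr$. Choose $V\in\Omega(Z,\rho)$ with $\delta(V)\geq c\delta$. By Lemma \ref{link}(a), $X$ is linked to $V$. By symmetry and Lemma \ref{link}(b), $g^V_a(X)\geq c\delta^{2-n}$. Since $|V-y|\geq Lr$, we may use \eqref{harnack} on $\Omega(y,r)$, which contains both $X$ and $Y$. Thus $g^V_a(Y)\geq c\delta^{2-n}$, and $V$ is linked to $Y$. The claim follows by transitivity.

\smallskip\noindent$\bullet$ \emph{Step 3: a step that can be repeated.} Let $N\geq N_0$, $y\in\Gamma$ and $|X-y|\leq N\delta(X)$. We claim that $X$ is $N'$-linked to a point $Y$ with
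\begin{equation}\label{step}
\delta(Y)\leq\delta(X)/2,\qquad|Y-y|\leq N_0\,\delta(Y).
\end{equation}
The constant in the second inequality does not depend on $N$.

Put $\rho:=\delta(X)/N$ and $a:=a(4\rho)$. By Step 2 and Lemma \ref{link}(b), we have $\sup_{\Omega(y,2\rho)}g^X_a\geq c_N\delta(X)^{2-n}$. The point $Y$ given by \eqref{good} satisfies \eqref{step}, and $X$ is linked to it by Lemma \ref{link}(a).

\smallskip\noindent$\bullet$ \emph{Step 4: a Poincar\'e inequality on the boundary.} Let $x\in\Gamma$, $r\leq R_0$ and $\kappa':=2+2\kappa$. Choose $X_0\in\Omega(x,r)$ with $\delta(X_0)\geq cr$. Given $y\in\Gamma(x,\kappa'r)$, apply Step 3 once with a large fixed $N$, and then repeatedly with $N=N_0$. We obtain points $X_j\to y$ with $\delta(X_{j+1})\leq\delta(X_j)/2$ and $|X_j-y|\leq C\delta(X_j)$. Each is linked to the next with a uniform constant.

Let $u$ be Lipschitz, so that $(u)_{B_{X_j}}\to u(y)$. Each dyadic scale occurs at most once among the numbers $\delta(X_j)$. Hence
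$$|u(y)-(u)_{B_{X_0}}|\leq C\sum_{j\geq0}e(u;y,2^{-j}\lambda_0r)$$
for a fixed $\lambda_0$. Put $\lambda:=\lambda_0+\kappa'$. By Fubini's theorem, the mean square of the $j$-th term over $\Gamma(x,\kappa'r)$ is at most $C2^{-j\theta}e(u;x,\lambda r)^2$. Therefore
\begin{equation}\label{BP}
r^{-d}\int_{\Gamma(x,\kappa'r)}|u-(u)_{B_{X_0}}|\,d\sigma\leq C\,e(u;x,\lambda r).
\end{equation}

\noindent$\bullet$ \emph{Step 5: return to the interior.} Put $v:=u-(u)_{B_{X_0}}$. If $|Y-Z|<\delta(Z)/5$, then $Z\in B_Y$. So
$$\int_{\Omega(x,r)}|v|\leq C\int_{\Omega(x,2r)}(|v|)_{B_Y}\,dY.$$
Insert (W) on the right. By \eqref{fubini} with $\alpha=d$ and by \eqref{BP}, the boundary terms contribute at most $Cr^ne(u;x,\lambda r)$. By \eqref{fubini} with $\alpha=n-2$,
$$\int_{\Omega(x,2r)}e(u;Y,\kappa\delta(Y))^2\,dY\leq Cr^2\int_{\Omega(x,\lambda r)}|\nabla u|^2.$$
By the Cauchy--Schwarz inequality, the gradient terms therefore obey the same bound. This proves the Poincar\'e inequality for balls centered on $\Gamma$.

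Any other ball either lies in $\Omega$ or is contained in a ball of twice the radius centered on $\Gamma$. With the volume bound of Step 1, this gives (P).
\end{proof}

\subsection{Proof of Theorem \ref{T3}(b) and (c)}

Recall that (L) implies (D). Part (b) therefore follows from Propositions \ref{W}(a) and \ref{converse}. For part (c), it suffices to show that (L) implies (W). The boundary now has infinite area, so \eqref{BV} is not available. We show that extension by zero is still possible after removing a set of small $(n-1)$-dimensional content.

\smallskip\noindent$\bullet$ \emph{Step 1: interior values determine boundary values.} For small $a$, property (L) applies to $\Delta=\Gamma$, so $g^X_a>0$ $\sigma$-a.e. If $\varphi\in\W$ vanishes in $\Omega$, testing with $|\varphi|$ gives $\int|\varphi|g^X_a\,d\sigma=0$. Hence $\varphi=0$. In particular, an inequality between elements of $\W$ which holds in $\Omega$ also holds $\sigma$-a.e.\ on $\Gamma$.

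\smallskip\noindent$\bullet$ \emph{Step 2: oscillations on the boundary.} Let $\Delta_i=\Gamma(z_i,\rho)$, where $\rho\leq R_0$ and the points $z_i\in\Gamma$ are $\rho/2$-separated. We claim that
\begin{equation}\label{besov}
\sum_i\int_{\Delta_i}|v-(v)_{\Delta_i}|^2d\sigma\leq C\rho^\theta\int|\nabla v|^2\qquad(v\in\operatorname{Lip}(\overline\Omega)).
\end{equation}
Take $a=a(\rho)$, and let $V_i:=U_{1_{\Delta_i}}$. By \eqref{log}, $a\int_{\Delta_i}V_i^{-1}d\sigma\leq C\rho^{n-2}$. Thus $V_i\geq c$ on a set $F_i\subseteq\Delta_i$ with $\sigma(F_i)\geq\sigma(\Delta_i)/2$.

For $f\geq0$, property (L) gives $U_f\geq K^{-1}(f)_{\Delta_i}V_i$ in $\Omega$. By Step 1, $U_f\geq c(f)_{\Delta_i}$ a.e.\ on $F_i$. Use $f=(v-t)^2$ for all rational $t$, and let $t\to v(y)$. For almost every $y\in F_i$ we obtain
$$U_{v^2}(y)-2v(y)U_v(y)+v(y)^2\geq c\fint_{\Delta_i}|v-(v)_{\Delta_i}|^2d\sigma.$$
The same argument shows that the left side is nonnegative a.e.\ on $\Gamma$. Its integral over $\Gamma$ is
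$$2\int(v-U_v)v\,d\sigma=\frac2a\int A\nabla U_v\cdot\nabla v.$$
Testing the equation of $U_v$ with $U_v-v$ gives $\|\nabla U_v\|_2\leq C\|\nabla v\|_2$. Since the sets $\Delta_i$ have bounded overlap, \eqref{besov} follows.

\smallskip\noindent$\bullet$ \emph{Step 3: extension by zero.} Let $X\in\Omega$ and $\delta=\delta(X)$. Suppose that a Lipschitz function $u$ satisfies $0\leq u\leq1$, $(u)_{B_X}\geq1/2$ and
\begin{equation}\label{small}
e(u;X,5\delta)+\delta^{-d}\int_{\Gamma(X,5\delta)}u\,d\sigma\leq\varepsilon\leq1.
\end{equation}
We show that this is impossible when $\varepsilon$ is small. Let $v:=\chi u$, where $\chi$ is a cut-off for $B(X,4\delta)$ supported in $B(X,5\delta)$. Then $\int|\nabla v|^2\leq C\delta^{n-2}$.

Let $0<\eta<1/4$ and $\rho_j:=2^{-j}\eta\delta$. For each $j\geq0$, choose a maximal $\rho_j$-separated subset of $\Gamma$. For $z$ in this subset, call $B(z,2\rho_j)$ \emph{bad} if the variance of $v$ on $\Gamma(z,2\rho_j)$ exceeds $c_12^{-j/2}$. Here $c_1$ is a small constant, chosen below in terms of $n$ and $M$ only. By \eqref{besov}, there are at most $C2^{j/2}(\delta/\rho_j)^{n-2}$ bad balls of generation $j$. The radii $r_i$ of all the bad balls $B_i$ therefore satisfy
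\begin{equation}\label{content}
\sum_ir_i^{n-1}\leq C\eta\delta^{n-1},\qquad\sum_ir_i^n\leq C\eta^2\delta^n.
\end{equation}

Let $y\in\Gamma$, with $|y-X|\leq3\delta$, lie in no bad ball. For each $j$, the set $\Gamma(y,\rho_j)$ is contained in a ball of generation $j$, and this ball is not bad. So the averages of $v$ over $\Gamma(y,\rho_j)$ and $\Gamma(y,\rho_{j+1})$ differ by at most $Cc_1^{1/2}2^{-j/4}$. If $c_1$ is small enough, summation gives
$$u(y)\leq\tfrac18+C\eta^{-d}\varepsilon.$$
When $\varepsilon$ is small in terms of $\eta$, the bad balls thus cover the compact set $\{y\in\Gamma:|y-X|\leq3\delta,\ u(y)\geq1/4\}$.

Keep a finite subcover. Let $\zeta_i$ be a cut-off equal to $0$ on $B_i$ and to $1$ outside $2B_i$, with $|\nabla\zeta_i|\leq1/r_i$. Put
$$w:=(u-\tfrac14)^+\min_i\zeta_i,$$
where the minimum is $1$ if the subcover is empty. This function vanishes on $\Gamma(X,3\delta)$. Its extension by zero outside $\Omega$ is therefore Lipschitz on $B(X,3\delta)$. Lemma \ref{local-BV}, H\"older's inequality, \eqref{small} and \eqref{content} give
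$$\tfrac14-C\eta^2\leq(w)_{B_X}\leq C\delta^{1-n}\int_{\Omega(X,3\delta)}|\nabla w|\leq C(\varepsilon+\eta).$$
Choosing first $\eta$ and then $\varepsilon=\varepsilon_0$ small gives a contradiction.

\smallskip\noindent$\bullet$ \emph{Step 4: conclusion.} Let $u$ be any Lipschitz function, and let $m$ be a median of $|u|$ on $B_X$. If $m>0$, apply Step 3 to $\min\{|u|/m,1\}$. In all cases we get
$$\varepsilon_0m\leq e(u;X,5\delta)+\delta^{-d}\int_{\Gamma(X,5\delta)}|u|\,d\sigma.$$
By the Poincar\'e inequality on $B_X$, we also have $(|u|)_{B_X}\leq m+Ce(u;X,5\delta)$. Hence (W) holds with $\kappa=5$, and Proposition \ref{converse} completes the proof. \hfill$\square$

\appendix
\section{A domain without corkscrews}

Let $F_1\subseteq[0,1]$ be the set of numbers having a ternary expansion with no digit $1$ in the positions $1,4,9,16,\dots$. It is compact and has Lebesgue measure zero. Put
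$$F:=F_1^n,\qquad Q:=(-1,2)^n,\qquad\Omega:=Q\setminus F.$$
Every point of $\Omega$ lies on a hyperplane $\{y_i=\text{const}\}$ which misses $F$, and any two nonparallel such hyperplanes meet in $Q$. Hence $\Omega$ is connected, and $\Gamma=\partial Q\cup F$. Since $\overline\Omega=\overline Q$ and $|F|=0$, the domain satisfies (P). The coordinate projections of $F$ are null sets, so $H^1(\Omega)=H^1(Q)$. In particular, Lipschitz functions are dense in $H^1(\Omega)$.

Let $\sigma$ be the sum of the surface measure on $\partial Q$ and the probability measure on $F$ which gives equal mass to all the cubes of each generation of the construction. A cube of generation $j$ has mass
$$m_j=\big(3^{-j}(3/2)^{\lfloor\sqrt j\rfloor}\big)^n,$$
and $\sigma(\Gamma(x,3^{-j}))$ is comparable to $m_j$ for $x\in F$. We have $m_{j+1}\geq3^{-n}m_j$ and
$$m_{j+k}/m_j\leq\big(3^{-k}(3/2)^{\sqrt k+1}\big)^n\leq C\,3^{-k(n-1)}.$$
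Thus $\sigma$ has mixed dimension, with $d=n-1$. By Theorem \ref{T3}(a), properties (T), (L) and (D) hold for every matrix $A$.

On the other hand, take a cube of generation $j^2$ of the construction. All its triadic subcubes of generation $j^2+2j$ meet $F$. For large $j$, choose $x\in F$ close to its center, and let $r=3^{-j^2}/4$. Every ball contained in $\Omega(x,r)$ has radius at most $C3^{-2j}r$. Therefore $\Omega$ does not satisfy the interior corkscrew condition.

\begin{thebibliography}{99}

\bibitem{AH} H. Aikawa and K. Hirata, Doubling conditions for harmonic measure in John domains, \emph{Ann. Inst. Fourier} 58 (2008), 429--445.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AW} W. Arendt and M. Warma, The Laplacian with Robin boundary conditions on arbitrary domains, \emph{Potential Anal.} 19 (2003), 341--363.

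\bibitem{AZ} J. Azzam, Semi-uniform domains and the $A_\infty$ property for harmonic measure, \emph{Int. Math. Res. Not.} (2021), 6717--6771.

\bibitem{AHMMT} J. Azzam, S. Hofmann, J. M. Martell, M. Mourgoglou and X. Tolsa, Harmonic measure and quantitative connectivity: geometric characterization of the $L^p$-solvability of the Dirichlet problem, \emph{Invent. Math.} 222 (2020), 881--993.

\bibitem{BBC} R. F. Bass, K. Burdzy and Z.-Q. Chen, On the Robin problem in fractal domains, \emph{Proc. London Math. Soc.} 96 (2008), 273--311.

\bibitem{BGN} D. Bucur, A. Giacomini and M. Nahon, Boundary behavior of Robin problems in non-smooth domains, arXiv:2206.09771.

\bibitem{DAN} D. Daners, Robin boundary value problems on arbitrary domains, \emph{Trans. Amer. Math. Soc.} 352 (2000), 4207--4236.

\bibitem{DDEFMM} G. David, S. Decio, M. Engelstein, M. Filoche, S. Mayboroda and M. Michetti, Robin Green function estimates and a model of mammalian lungs, arXiv:2507.13168.

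\bibitem{DDEMM} G. David, S. Decio, M. Engelstein, S. Mayboroda and M. Michetti, Dimension and structure of the Robin harmonic measure on rough domains, arXiv:2410.23914.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GIU} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{GR} A. Grigor'yan, The heat equation on noncompact Riemannian manifolds, \emph{Mat. Sb.} 182 (1991), 55--87.

\bibitem{HK} P. Haj\l asz and P. Koskela, Sobolev met Poincar\'e, \emph{Mem. Amer. Math. Soc.} 145 (2000), no. 688.

\bibitem{MP} S. Mayboroda and A. Pacati, Robin harmonic measure with a variable permeability parameter, arXiv:2510.22354.

\bibitem{MAZ} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, Springer, 2011.

\bibitem{MZ} N. G. Meyers and W. P. Ziemer, Integral inequalities of Poincar\'e and Wirtinger type for $BV$ functions, \emph{Amer. J. Math.} 99 (1977), 1345--1360.

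\bibitem{MO} J. Moser, On Harnack's theorem for elliptic differential equations, \emph{Comm. Pure Appl. Math.} 14 (1961), 577--591.

\bibitem{SC} L. Saloff-Coste, A note on Poincar\'e, Sobolev, and Harnack inequalities, \emph{Int. Math. Res. Not.} (1992), 27--38.

\bibitem{SAU} M. Sauter, Uniqueness of the approximative trace, \emph{Indiana Univ. Math. J.} 69 (2020), 171--204.

\bibitem{SV} K. Silva-P\'erez and A. V\'elez-Santiago, Diffusion over ramified domains: solvability and fine regularity, arXiv:2507.17909.

\bibitem{WYY} J. Wang, D. Yang and S. Yang, Robin problems of elliptic equations on rough domains: H\"older regularity, Green's functions, and harmonic measures, arXiv:2509.23073.

\end{thebibliography}
\end{document}
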